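# Outgoing waves at an arbitrary interface between two photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Helmholtz equation at real frequencies in $\mathbb R^d$, for two periodic half-spaces joined by an arbitrary layer. The lattices may be incommensurate, and no periodicity along the interface is assumed. We prove that at every frequency the far field of an outgoing solution is unique up to glancing waves, and that an outgoing solution exists for almost every incident Bloch wave. For quasiperiodic junctions we obtain a Rayleigh–Bloch expansion with unique amplitudes and exact energy balance, without a Diophantine condition.

## 1. Introduction

Write $x=(x_1,x')\in\mathbb R^d$, $d\ge2$. We consider weak solutions $u\in H^1_{\rm loc}(\mathbb R^d)$ of
$$-\nabla\cdot(a\nabla u)=Eu,\qquad E=\omega^2. \tag{1}$$
The matrix $a$ is real, symmetric and measurable, with $0<a_*\le a\le a^*$. For each side $s\in\{+,-\}$ we assume $a=a_s$ on $\{sx_1>L\}$, where $a_s$ is periodic with respect to a lattice $\Lambda_s$. The lattices and the layer $|x_1|\le L$ are otherwise arbitrary.

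### Known results

Lamacz and Schweizer [LS] treat a two-dimensional strip with periodic boundary conditions, with free space on one side and a crystal on the other. For $\omega^2$ below the second band, they prove that the Bloch measures of the difference of two outgoing solutions are carried by waves of zero normal flux. They conjecture this for all frequencies and leave existence open.

Waveguides with bounded cross-section are now well understood. For existence, uniqueness and modal expansions outside exceptional frequencies see Fliss–Joly [FJ], Kirsch–Lechleiter [KL] and Kirsch–Schweizer [KS]. Different periodic outlets are treated by Fliss–Joly–Lescarret [FJL] and Schweizer [Sc]; see also Nazarov [Nz]. These results apply to two half-spaces only when the whole medium is periodic along the interface.

Much less is known beyond that setting.

- Lescarret [Le] proves uniqueness in a perfectly periodic plane, under generic assumptions that exclude critical values and conical crossings.
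- Amenoagbadji, Fliss and Joly treat incommensurate junctions with absorption [AFJ1]. They remove absorption for one-dimensional quasiperiodic media, under an arithmetic condition and implicit assumptions on the frequency [AFJ2].
- Amenoagbadji and Weinstein [AW] construct approximate edge states in a gap for incommensurate line defects.
- Rough layers are treated in a homogeneous background under non-trapping conditions, as in [CMT].
- Time-dependent scattering with different left and right asymptotics goes back to Davies and Simon [DS].

### What is new

We remove periodicity along the interface. To our knowledge, the following are the first existence and uniqueness results for (1) at real propagating frequencies at a non-periodic interface of crystals.

1. **Uniqueness** of the far field up to glancing waves holds at every frequency, including thresholds and band crossings (Theorem 1).
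2. **Existence** holds for every layer and almost every incident wave, with a power rate in the radiation condition (Theorem 2).
3. **A Rayleigh–Bloch expansion** holds for incommensurate junctions, under a non-degeneracy condition on the bands. Its amplitudes are unique and conserve energy (Theorem 3).

We also prove the uniqueness conjecture of [LS] in its original setting, in the form appropriate to multiple eigenvalues (Theorem 4).

Existence is not claimed for every incident wave. Uniqueness concerns far fields only, since the layer may carry surface waves.

The flux argument and the use of Bloch measures come from [LS]. We also borrow the ideas of rescaled limit measures [GMMP], asymptotic velocity [AK], two-channel wave operators [DS], the incoming/outgoing decomposition [En], eigenfunctions as Hilbert–Schmidt kernels [Si], and lifting to a torus [AFJ1].

## 2. Results

### Bloch theory

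Fix a side and drop the index $s$ when convenient. Let $Y=\mathbb R^d/\Lambda$ carry its probability measure. Let $B=\mathbb R^d/\Lambda^*$ carry $dk=(2\pi)^{-d}\times$ Lebesgue measure, with points represented in a bounded fundamental domain. The unitary Floquet transform is defined by
$$f(x)=\int_Be^{ik\cdot x}\tilde f(k,x)\,dk.$$
It decomposes $H_s=-\nabla\cdot a_s\nabla$ into operators $H_s(k)$ on $L^2(Y)$ with forms
$$h_k(\psi)=\int_Ya_s(\nabla+ik)\psi\cdot\overline{(\nabla+ik)\psi}.$$
The flux form is
$$j_k(\psi)=\nabla_kh_k(\psi)=2\operatorname{Im}\int_Y\bar\psi\,a_s(\nabla+ik)\psi,$$
and $j^1_k$ is its first component. The eigenvalues $\mu_1(k)\le\mu_2(k)\le\dots$ are Lipschitz and periodic, and $\mu_m\ge cm^{2/d}-C$.

An eigenvalue $E$ of $H_s(k)$ is *regular* if near $(k,E)$ the spectrum is the graph of a single function $\mu$. Then $\mu$ and its eigenprojection are analytic, and $j_k(\psi)=\nabla\mu(k)\|\psi\|^2$ on the eigenspace. For almost every $k$ all eigenvalues are regular; see [Wi] or the proof of Lemma 3.

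The *outward velocity* $V_s$ is the operator acting as $s\,\partial_1\mu_m(k)$ on the $m$-th band. Let $\Pi^s_{\rm in}$, $\Pi^s_0$, $\Pi^s_{\rm out}$ be its spectral projections for $(-\infty,0)$, $\{0\}$, $(0,\infty)$. The *glancing set* is
$$\mathcal G_s(E)=\{k:\ j^1_k(\psi)=0\text{ for some }0\ne\psi\in\ker(H_s(k)-E)\}.$$

### Uniqueness

For complex-valued $\eta\in C_c^\infty(\{sx_1>0\})$ put
$$v_{\eta,R}=R^{-d/2}\eta(\cdot/R)\,v.$$
Let $R=R_n\to\infty$ be a sequence of scales.

- The function $v$ is *outgoing on side $s$* if $\|1_{(-\infty,-\kappa)}(V_s)v_{\eta,R}\|_{L^2}\to0$ for all $\eta$ and all $\kappa>0$.
- A *Bloch measure* of $v$ on side $s$ is a weak-$*$ limit point of $\|\tilde v_{\eta,R}(k)\|^2dk$, for some $\eta$.
- The sequence is *admissible* for $v$ if, for every $A$,
$$\sup_n\int_{|x|<A}|v(R_nx)|^2dx<\infty,\qquad \lim_{\epsilon\to0}\limsup_n\int_{|x|<A,\,|x_1|<\epsilon}|v(R_nx)|^2dx=0.$$

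If $v$ is uniformly locally in $L^2$, as required in [LS], every sequence is admissible.

**Theorem 1.** *Let $E>0$ be arbitrary. Let $v$ solve (1) and be outgoing on both sides along an admissible sequence. Then every Bloch measure of $v$ on side $s$ along this sequence is supported in $\mathcal G_s(E)$.*

This applies to the difference of two solutions with the same incident wave.

### Existence

Choose measurable orthonormal eigenbases $\psi^s_m(k)$. Let $\mathcal I$ be the set of $\lambda=(\sigma,k,m)$ for which $E_\lambda=\mu^\sigma_m(k)$ is regular and $\sigma\,\partial_1\mu_m^\sigma(k)<0$. Its measure $d\lambda$ is $dk$ times counting measure.

The *incident wave* is $U_\lambda=e^{ik\cdot x}\psi^\sigma_m(k,x)$. Put $U^\sigma_\lambda=U_\lambda$ and $U_\lambda^{-\sigma}=0$.

Let $\mathcal N\subset\mathbb R$ be the largest open set with $\Pi_0^s1_{\mathcal N}(H_s)=0$ for both $s$.

**Theorem 2.** *There is a measurable family $u_\lambda$ of solutions of (1) with $E=E_\lambda$, defined for almost every $\lambda\in\mathcal I$, with the following properties.*

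*(a) For every $E_0$ and every measurable $A\subset\mathbb R^d$,*
$$\int_{E_\lambda\le E_0}\int_A|u_\lambda|^2\,dx\,d\lambda\le C(E_0)|A|.$$
*Given $R_n\to\infty$, almost every $u_\lambda$ has an admissible subsequence.*

*(b) For almost every $\lambda$ there is $\delta>0$ such that, for both $s$ and all $\eta$,*
$$\|\Pi^s_{\rm in}(u_\lambda-U^s_\lambda)_{\eta,R}\|=O(R^{-\delta})\qquad(R\to\infty).$$

*(c) For almost every $\lambda$ with $E_\lambda\in\mathcal N$ we have $u_\lambda=U_\lambda^s+w^s_\lambda+r_\lambda$ on $\{sx_1>0\}$. Here $w_\lambda^s$ solves the equation with coefficient $a_s$ on all of $\mathbb R^d$ and is outgoing on side $s$, and*
$$R^{-d}\int_{|x|<R}|r_\lambda|^2=O(R^{-\delta}).$$

**Remark on $\mathcal N$.** The complement of $\mathcal N$ is discrete if each side satisfies one of the following:

- (i) $a_s$ is constant.
- (ii) No nonzero vector of $\Lambda_s$ is parallel to the interface. For $d=2$ this covers every irrational cut.
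- (iii) $a_s$ is scalar and $C^2$, and $\Lambda_s$ contains a nonzero multiple of $e_1$.

Indeed, suppose $\Pi_0^s1_I(H_s)\neq0$ for an open interval $I$. Then some analytic branch with values in $I$ has $\partial_1\mu\equiv0$. By the analytic Fredholm theorem, some $E\in I$ is an eigenvalue of $H_s(k+te_1)$ for all $t\in\mathbb C$. This is impossible in case (i).

In case (ii) the real line $k+\mathbb Re_1$ is dense in $B$, so $E$ belongs to the discrete spectrum of $H_s(0)$.

In case (iii) Thomas's argument [Th] applies. The substitution $\sqrt{a_s}\,\psi$ gives a Schrödinger equation with bounded potential. For suitable $\operatorname{Re}t$, all Fourier multipliers of its Laplacian have modulus at least $c|\operatorname{Im}t|$, which is a contradiction for large $\operatorname{Im}t$.

### Quasiperiodic junctions

Let $\mathbb T=Y_-\times Y_+$ and write $\theta+x=(\theta_-+x,\theta_++x)$. Consider the media
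$$a^\theta(x)=\mathbf a(x_1,\theta+x),\qquad\theta\in\mathbb T,$$
where $\mathbf a$ is Borel, satisfies the same bounds as $a$, and $\mathbf a(x_1,z)=a_s(z_s)$ for $sx_1>L$. The case $L=0$ is the sharp junction of two arbitrary crystals shifted by $\theta_\pm$.

Fix $\lambda=(\sigma,k,m)$ and $E=E_\lambda$. The incident wave is now $e^{ik\cdot x}\psi_m^\sigma(k,x+\theta_\sigma)$. A *quasiperiodic field* is a family
$$u^\theta(x)=e^{ik\cdot x}G(x_1,\theta+x),\qquad G\in L^2_{\rm loc}(\mathbb R;L^2(\mathbb T)).$$
We write $[u](x_1)=\|G(x_1)\|_{L^2(\mathbb T)}$. The field is a *solution* if $u^\theta$ solves (1) with coefficient $a^\theta$ for almost every $\theta$.

Let $\mathcal Z_s$ be the set of $(n,t)\in\Lambda_{-s}^*\times\mathbb R$ such that $E$ is an eigenvalue of $H_s(\xi)$, where $\xi=k+n+te_1$. This is the generalized Snell law. For $\phi\in\ker(H_s(\xi)-E)$ define the mode
$$M^\theta_{n,t}[\phi](x)=e^{in\cdot\theta_{-s}}e^{i\xi\cdot x}\phi(x+\theta_s).$$
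Call $\lambda$ *generic* if, for both $s$, all these eigenvalues are regular with $V^s_{n,t}:=s\,\partial_1\mu(\xi)\ne0$.

An *outgoing expansion* is a representation
$$u=U^s_\lambda+\sum_{(n,t)\in\mathcal Z_s,\ V^s_{n,t}>0}M_{n,t}[\phi^s_{n,t}]+r\quad\text{on }\{sx_1>0\},\quad s=\pm, \tag{2}$$
with $\sum\|\phi^s_{n,t}\|^2<\infty$ and $R^{-1}\int_{-R}^R[r]^2\to0$. The series converges by (12) below.

**Theorem 3.** *Almost every $\lambda$ is generic. For almost every $\lambda$ with $E_\lambda\in\mathcal N$ there is a quasiperiodic solution with an outgoing expansion, and $R^{-1}\int_{-R}^R[r]^2=O(R^{-\delta})$ for some $\delta>0$.*

*For every generic $\lambda$, all quasiperiodic solutions with an outgoing expansion have the same amplitudes $\phi^s_{n,t}$, and*
$$\sum_{s=\pm}\sum_{n,t}V^s_{n,t}\|\phi^s_{n,t}\|^2=|\partial_1\mu^\sigma_m(k)|. \tag{3}$$

### The strip

For the last theorem we use the notation of [LS]. Their Poynting numbers $P^\pm_{(j,m)}$ depend on the basis chosen in a multiple eigenspace. We take orthonormal bases that diagonalize the flux form, as their plane waves do.

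**Theorem 4.** *Let $\omega>0$ be arbitrary, and let $v$ be the difference of two solutions of [LS, Problem 1.2]. For every $l\ge0$, each $j\in\operatorname{supp}\nu^\pm_{l,\infty}$ satisfies $j_2\in\mathbb Z/K$ and $\mu^\pm_l(j)=\omega^2$. Moreover $P^\pm_{(j,l')}=0$ for some $l'$ with $\mu^\pm_{l'}(j)=\omega^2$.*

At simple eigenvalues this is verbatim the conjecture in [LS, §1.4]. At multiple ones the label may change within the eigenspace.

Throughout we use Caccioppoli's inequality on unit cubes:
$$\|\nabla f\|_{L^2(Q)}\le C\|f\|_{L^2(2Q)}+C\|\nabla\cdot a\nabla f\|_{L^2(2Q)}.$$

## 3. Proof of Theorem 1

Fix a side, and choose $N$ with $\mu_{N+1}\ge E+1$ everywhere. Call $k$ *good* if $\mu_1(k),\dots,\mu_N(k)$ are regular. Good points form an open set of full measure.

At a good point let $J_{ml}$, $m,l\le N$, be the matrix of $j_k^1$ in an orthonormal eigenbasis $\psi_m$. Then $J_{mm}=\partial_1\mu_m$, and $J_{ml}=0$ if $m\ne l$ and $\mu_m=\mu_l$. The other entries need not be small near band crossings. The following sum rule controls them on average.

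**Lemma 1.** *There is a measurable $\Gamma\ge0$ with $\sup_k\int_0^1\Gamma(k+te_1)\,dt<\infty$ such that, at good points,*
$$|J_{ml}|^2\le\Gamma\,|\mu_m-\mu_l|\qquad(m\ne l).$$

*Proof.* For $m\le N$, the sum $\Sigma_m=\mu_1+\dots+\mu_m$ is the minimum of $\sum_{i\le m}h_k(\phi_i)$ over orthonormal families. Since
$$h_{k+te_1}(\phi)=h_k(\phi)+tj_k^1(\phi)+t^2\int_Y(a_s)_{11}|\phi|^2,$$
the function $t\mapsto\Sigma_m(k+te_1)-Na^*t^2$ is concave. It is bounded on $[-1,2]$ uniformly in $k$, so its derivative has uniformly bounded variation on $[0,1]$. Put
$$\Gamma=\sum_{m\le N}\left(Na^*-\tfrac12\partial_1^2\Sigma_m\right)$$
at good points, and $\Gamma=0$ elsewhere. Each summand is nonnegative, and the integral bound follows.

Let $\mu_m<\mu_l$. At $k+te_1$ use the trial family $\psi_1,\dots,\psi_{m-1}$, $(\psi_m+tz\psi_l)/\sqrt{1+t^2|z|^2}$. Its energy agrees with $\Sigma_m$ to first order in $t$. Comparing second-order terms and minimizing over $z\in\mathbb C$ gives
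$$\tfrac12\partial_1^2\Sigma_m\le Na^*-\frac{|J_{ml}|^2}{\mu_l-\mu_m}.\qquad\square$$

Let $v$ be as in Theorem 1 and write $f_\eta=v_{\eta,R}$. Admissibility, Caccioppoli's inequality and the product rule give
$$\|f_\eta\|_{H^1}\le C,\qquad\|(H_s-E)f_\eta\|_{H^{-1}}\le C/R. \tag{4}$$

**Lemma 2.** *The negative part of $k\mapsto s\,j^1_k(\tilde f_\eta(k))$ tends to zero in $L^1(B)$.*

*Proof.* Put $\psi=\tilde f_\eta(k)$ and
$$b(k)=\|\psi\|_{H^1}+R\|(H_s(k)-E)\psi\|_{H^{-1}}.$$
By (4), $\int b^2dk\le C$.

Let $1/R\le t\le1$ be such that $k_t=k+te_1$ is good. Then $\|(H_s(k_t)-E)\psi\|_{H^{-1}}\le Ctb$. Expand $\psi=\sum c_m\psi_m(k_t)$. The part with $m>N$ has $H^1$ norm at most $Ctb$, and $|\mu_m(k_t)-E||c_m|\le Ctb$ for $m\le N$.

For distinct $m,l\le N$ it follows that $|\mu_m-\mu_l||c_mc_l|\le Ctb^2$. By Lemma 1,
$$|c_mc_lJ_{ml}(k_t)|\le C\sqrt{t\Gamma(k_t)}\,b^2.$$
Also $|j^1_k(\psi)-j^1_{k_t}(\psi)|\le Ctb^2$. Therefore
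$$\big(s\,j^1_k(\psi)\big)_-\le\Big(\kappa+Ct+C\sqrt{t\Gamma(k_t)}\Big)b^2+C\|1_{(-\infty,-\kappa)}(V_s(k_t))\psi\|^2.$$

Fix $T>1$. Average over $t\in[1/R,T/R]$ with the probability measure $dt/(t\log T)$, and integrate in $k$. By Cauchy–Schwarz and Lemma 1, the average of $\sqrt{t\Gamma(k_t)}$ is at most $C/\sqrt{\log T}$.

For $t=\tau/R$, the $k$-integral of the last squared norm equals
$$\|1_{(-\infty,-\kappa)}(V_s)f_{\eta e^{i\tau x_1}}\|^2.$$
This is bounded, and it tends to zero for each $\tau\in[1,T]$ because $v$ is outgoing. By dominated convergence, the upper limit of the $L^1$ norm in question is at most $C\kappa+C/\sqrt{\log T}$. Let $\kappa\to0$ and $T\to\infty$. $\square$

We now prove the theorem. We may pass to subsequences.

**Step 1: no flux leaves the interface.** The field $\mathbf j(v)=2\operatorname{Im}(\bar v\,a\nabla v)$ is divergence-free. Along a subsequence,
$$(|v|^2+|\nabla v|^2)(Rx)\,dx\to\mathfrak m,\qquad \mathbf j(v)(Rx)\,dx\to\mathbf J$$
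vaguely on $\mathbb R^d$. We have $\nabla\cdot\mathbf J=0$ and $|\mathbf J|\le C\mathfrak m$. Admissibility and Caccioppoli's inequality give $\mathfrak m(\{x_1=0\})=0$.

For real $\eta$ we have $\int\eta^2d\mathbf J=\lim\int_Bj_k(\tilde f_\eta)\,dk$. So Lemma 2 gives $s\mathbf J_1\ge0$ on side $s$.

Let $\vartheta$ be smooth and nondecreasing, zero near $0$ and one on $[1,\infty)$. Test $\nabla\cdot\mathbf J=0$ with $\zeta(x)(1-\vartheta(|x_1|/\epsilon))$, where $0\le\zeta\in C_c^\infty(\mathbb R^d)$. This gives
$$\frac1\epsilon\int\zeta\,\vartheta'(|x_1|/\epsilon)\,d|\mathbf J_1|=\int\big(1-\vartheta(|x_1|/\epsilon)\big)\nabla\zeta\cdot d\mathbf J\longrightarrow0\quad(\epsilon\to0). \tag{5}$$

**Step 2: localization in $k$.** Let $b(k)=\sum_{\gamma\in\Lambda_s}b_\gamma e^{ik\cdot\gamma}$ be a real trigonometric polynomial. The function $v^b=\sum b_\gamma v(\cdot+\gamma)$ solves the periodic equation for large $sx_1$. Up to $O(1/R)$ in $H^1$, the function $v^b_{\eta,R}$ has Floquet transform $b\tilde f_\eta$.

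Take a limit of the rescaled flux of $v^b$. For $\beta=b^2$ we obtain a divergence-free vector measure $\mathbf J^\beta$ on $\{sx_1>0\}$ with
$$\int\eta^2d\mathbf J^\beta=\lim\int_B\beta(k)\,j_k(\tilde f_\eta(k))\,dk\qquad(\eta\text{ real}). \tag{6}$$
Squares span the real trigonometric polynomials, and (6) gives $|\mathbf J^\beta|\le C\|\beta\|_\infty\mathfrak m$. A diagonal argument and uniform approximation therefore give such a measure for every real $\beta\in C(B)$.

If $0\le\beta\le1$, then (6) for $\beta$ and $1-\beta$, together with Lemma 2, gives $0\le s\mathbf J_1^\beta\le s\mathbf J_1$.

**Step 3: propagation.** Suppose $k_n\to k$, $\|\psi_n\|_{H^1}=1$ and $(H_s(k_n)-E)\psi_n\to0$ in $H^{-1}$. By compact embedding and ellipticity, a subsequence converges in $H^1$ to a nonzero element of $\ker(H_s(k)-E)$. Hence $\mathcal G_s(E)$ is closed, and on compact subsets of its complement
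$$\|\psi\|_{H^1}^2\le C|j_k^1(\psi)|+C\|(H_s(k)-E)\psi\|^2_{H^{-1}}.$$

Let $0\le\beta\le1$ be continuous and supported in this complement. By (4) and Lemma 2,
$$\limsup\int_B\beta\,\|\tilde f_\eta\|^2_{H^1}dk\le C\int\eta^2\,s\,d\mathbf J^\beta_1. \tag{7}$$
With (6) this gives $|\mathbf J^\beta|\le C_\beta\,s\mathbf J_1^\beta$.

Let $\varrho\ge0$ be smooth and nonincreasing, zero near $+\infty$, with $\varrho'=-1$ on $[0,A]$. Put
$$\Phi(x)=\varrho\Big(sx_1+\frac{\sqrt{1+|x'|^2}}{2C_\beta}\Big).$$
Then $-\nabla\Phi\cdot\mathbf J^\beta\ge\frac12|\varrho'|\,s\mathbf J_1^\beta$. Testing $\nabla\cdot\mathbf J^\beta=0$ with $\Phi\,\vartheta(sx_1/\epsilon)$ on side $s$ gives
$$\frac12\int|\varrho'|\,\vartheta(sx_1/\epsilon)\,s\,d\mathbf J_1^\beta\le\frac1\epsilon\int\Phi\,\vartheta'(sx_1/\epsilon)\,d|\mathbf J_1|.$$
The right side tends to zero by (5). Since $A$ is arbitrary, $\mathbf J^\beta_1=0$.

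By (7), $\int\beta\|\tilde f_\eta\|^2dk\to0$ for real $\eta$, and hence for complex $\eta$. This proves Theorem 1. $\square$

## 4. Proof of Theorem 2

Let $H=-\nabla\cdot a\nabla$, let $\|\cdot\|_2$ be the Hilbert–Schmidt norm, and fix a real $g\in C_c^\infty(\mathbb R)$. Nash's bound $\|e^{-H}\|_{L^2\to L^\infty}\le C(d,a_*)$ [Na] implies
$$\|1_Ag(H)\|_2^2+\|1_Ag(H_s)\|_2^2\le C|A|. \tag{8}$$

In this section $Q$ denotes a period cell of $\Lambda_s$. Let $P$ be an operator with fibers $P(k)$. After translation, its block $1_{Q+\gamma}P1_Q$ is
$$|Q|\int_Be^{ik\cdot\gamma}\,e^{ik\cdot x}P(k)e^{-ik\cdot x}\,dk.$$
By Parseval's identity, $\|P1_Q\|_2^2=|Q|\int_B\|P(k)\|_2^2\,dk$.

**Lemma 3.** *Let $\sharp\in\{{\rm in},0,{\rm out}\}$. There are $\alpha,c>0$ and functions $b_\epsilon:B\to[0,1]$, $0<\epsilon<1$, tending to $1$ almost everywhere as $\epsilon\to0$, such that $p_\epsilon=b_\epsilon(k)\Pi^s_\sharp g(H_s)$ satisfies*
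$$\|(\Pi^s_\sharp g(H_s)-p_\epsilon)1_Q\|_2\le C\epsilon^\alpha.$$
*For $\ell=0,1$ and every $N$ it also satisfies*
$$\|1_{Q+\gamma}\nabla^\ell e^{-itH_s}p_\epsilon1_Q\|_2\le C_N\epsilon^{-M_N}(1+|t|+|\gamma|)^{-N} \tag{9}$$
*in each of the following cases:*

- *$t=0$;*
- *$\sharp={\rm in}$, $t<0$ and $s\gamma_1\le c\epsilon|t|$;*
- *$\sharp={\rm out}$, $t>0$ and $s\gamma_1\le c\epsilon|t|$.*

*Proof.* Cover $B$ by finitely many small balls, on each of which some number above $\operatorname{supp}g$ stays outside the spectrum. The spectral subspace below that number has a real-analytic, $H^1$-valued orthonormal frame. In this frame $H_s(k)$ is an analytic Hermitian matrix $\mathbf h(k)$.

Let $q$ be the maximal number of distinct eigenvalues of $\mathbf h$ on the ball. Consider the polynomial in $z$
$$\Delta(k,z)=\det\Big(\operatorname{tr}\big[\mathbf h^{i+j}(z+\partial_1\mathbf h)\big]\Big)_{0\le i,j<q}.$$
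Its coefficients are analytic in $k$. The coefficient $D_1$ of $z^q$ is the Gram determinant of $1,\mathbf h,\dots,\mathbf h^{q-1}$, so it is nonzero exactly where there are $q$ distinct eigenvalues $E_1,\dots,E_q$.

At such points the $E_i$ are regular. If $m_i$ are their multiplicities, Vandermonde factorization gives
$$D_1=\prod_im_i\prod_{i<j}(E_i-E_j)^2,\qquad\Delta=D_1\prod_i(z+\partial_1E_i).$$

Let $D_2$ be the lowest-order coefficient of $\Delta$ that is not identically zero, and put $D=D_1D_2$. On $\{D\ne0\}$ a fixed number of the $\partial_1E_i$ vanish, and the product of the others is $D_2/D_1$. So the sign ($+$, $0$ or $-$) of each $\partial_1E_i$ is locally constant there.

On a compact subset of the ball, the $E_i$ and $\nabla E_i$ are bounded. Thus $|D|\ge\epsilon$ implies that all gaps, and all nonzero $|\partial_1E_i|$, are at least $2c\epsilon$. By the Riesz formula, each derivative of $E_i$ and of its eigenprojection is then bounded by a power of $1/\epsilon$. By Weierstrass preparation, the part of the compact set where $|D|\le2\epsilon$ has measure $O(\epsilon^{2\alpha})$ for some $\alpha>0$.

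Take a smooth function of $|D|/\epsilon$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. Patch these functions with a partition of unity to define $b_\epsilon$. The first estimate follows from Parseval's identity.

The block in (9) is a finite sum of oscillatory integrals with phases $\varphi=k\cdot\gamma-tE_i(k)$. The amplitudes are smooth and compactly supported, with derivatives bounded in $\|\cdot\|_2$ by powers of $1/\epsilon$.

If $|\gamma|\ge C|t|$ with $C$ large, the derivative of $\varphi$ in the direction of $\gamma$ is at least $|\gamma|/2$. Otherwise the sign conditions give $s\,\partial_1\varphi\le-c\epsilon|t|$. In either case one fixed directional derivative has modulus at least $c'\epsilon(|t|+|\gamma|)$. Repeated integration by parts proves (9). $\square$

Let $\chi_s(x_1)$ be smooth, supported in $\{sx_1>L\}$, and equal to one for $sx_1\ge L+1$.

**Lemma 4.** *The strong limits*
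$$W^s_{\rm in}=\lim_{t\to-\infty}e^{itH}\chi_se^{-itH_s}\Pi^s_{\rm in},\qquad W^s_{\rm out}=\lim_{t\to+\infty}e^{itH}\chi_se^{-itH_s}\Pi^s_{\rm out}$$
*exist, intertwine $H_s$ and $H$, and satisfy $(W^s_\sharp)^*W_\sharp^\sigma=\delta_{s\sigma}\Pi^s_\sharp$. There is $0<\delta<1/2$ such that, for $\rho,R\ge1$ and $Q\subset\{sx_1>\rho\}$:*

*(i) $\|(W^s_\sharp-\Pi_\sharp^s)g(H_s)1_Q\|_2\le C\rho^{-\delta}$ for $\sharp={\rm in},{\rm out}$.*

*(ii) $\|(g(H)-g(H_s))1_Q\|_2\le C\rho^{-\delta}$.*

*(iii) $\|[\eta(\cdot/R),\Pi^s_\sharp g(H_s)]\|_2\le C\|\eta\|_{C^1}R^{d/2-\delta}$ for all three $\sharp$, and all $\eta$ supported in a fixed compact set.*

*Proof.* It suffices to treat large $\rho$. Put $A(t)=e^{itH}\chi_se^{-itH_s}p_\epsilon1_Q$, with $t$ of the appropriate sign. In the form sense,
$$(H\chi_s-\chi_sH_s)f=-\nabla\cdot(fa_s\nabla\chi_s)-a_s\nabla\chi_s\cdot\nabla f.$$
Hence
$$\|(H+1)^{-1/2}A'(t)\|_2\le C\sum_{\ell=0,1}\|1_{\{sx_1\le L+1\}}\nabla^\ell e^{-itH_s}p_\epsilon1_Q\|_2.$$
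By (9), the right side is $O(|t|^{-3})$ for any fixed cell and fixed $\epsilon$. For $Q\subset\{sx_1>\rho\}$ it is at most $C\epsilon^{-M}(\rho+|t|)^{-3}$. The same bounds hold for $\|(1-\chi_s)e^{-itH_s}p_\epsilon1_Q\|_2$.

We also have $\|(H+1)^{1/2}A(t)\|_2\le C$, and the interpolation inequality
$$\|X\|_2^2\le\|(H+1)^{-1/2}X\|_2\,\|(H+1)^{1/2}X\|_2.$$
So $A(t)$ converges in $\|\cdot\|_2$.

As $g$, $\epsilon$ and $Q$ vary, the ranges of $p_\epsilon1_Q$ span a dense subspace of $\operatorname{Ran}\Pi^s_\sharp$. Thus the limits exist and are isometric on that range. Intertwining follows from the definition, and orthogonality from $\chi_+\chi_-=0$.

These bounds and Lemma 3 estimate the left side of (i) by $C\epsilon^\alpha+C\epsilon^{-M}/\rho$. Choose $\epsilon$ to be a small negative power of $\rho$.

For (ii), write $g(\tau^2)=g_1(\tau)g_2(\tau)$ with even Schwartz functions $g_1,g_2$ and $\hat g_2$ compactly supported. By finite propagation speed, $\cos(t\sqrt H)f=\cos(t\sqrt{H_s})f$ as long as $\sqrt{a^*}|t|$ is less than the distance from $\operatorname{supp}f$ to $\{sx_1\le L\}$.

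Consequently $g_2(\sqrt H)1_Q=g_2(\sqrt{H_s})1_Q$. This operator has bounded Hilbert–Schmidt norm by Parseval's identity, and its range consists of functions supported within a fixed distance of $Q$. On such functions $g_1(\sqrt H)-g_1(\sqrt{H_s})$ has norm at most $C\int_{|t|>c\rho}|\hat g_1|$. This proves (ii).

For (iii), the part $\Pi_\sharp^sg(H_s)-p_\epsilon$ contributes at most $C\|\eta\|_\infty\epsilon^\alpha R^{d/2}$. The commutator with $p_\epsilon$ has kernel $(\eta(x/R)-\eta(y/R))\,p_\epsilon(x,y)$. By (9) with $t=0$, its norm is at most $C\|\eta\|_{C^1}\epsilon^{-M}R^{d/2-1}$. Optimize in $\epsilon$. $\square$

**Construction.** Fix $\sigma$ and a compact energy interval $I$, and take $g=1$ on $I$. Let $\mathcal I'$ be the corresponding part of $\mathcal I$. The map $Fc=\int_{\mathcal I'}c(\lambda)U_\lambda\,d\lambda$ is an isometry from $L^2(\mathcal I')$ into $\operatorname{Ran}\Pi^\sigma_{\rm in}$. Define
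$$W=W^\sigma_{\rm in}F,\qquad S^s=(W^s_{\rm out})^*W,\qquad Z^s=\Pi_0^sg(H_s)W.$$
Let $E_\lambda$ also denote multiplication by $E_\lambda$. Then $HW=WE_\lambda$ and $H_sS^s=S^sE_\lambda$. In particular,
$$W=g(H)W,\qquad S^s=\Pi^s_{\rm out}g(H_s)S^s.$$

By (8), $W$ and $S^s$ have integral kernels $u_\lambda(x)$ and $w^s_\lambda(x)$, and both obey the bound in (a). Kernels for different intervals $I$ agree on overlaps.

By Caccioppoli's inequality, $\nabla W$ and $\nabla S^s$ are also locally Hilbert–Schmidt. Test the intertwining relations against a countable dense family of test functions. For almost every $\lambda$, this shows that $u_\lambda$ solves (1) and that $w^s_\lambda$ solves the periodic equation on $\mathbb R^d$.

**Proof of (a).** It remains to find admissible subsequences. The weight $\varpi(x)=(1+|x|)^{-d-1}|x_1|^{-1/2}$ is integrable. By the bound in (a) and Fatou's lemma,
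$$\liminf_n\int\varpi(x)|u_\lambda(R_nx)|^2dx<\infty$$
for almost every $\lambda$. A subsequence on which these integrals are bounded is admissible.

**The expansion.** Let $Q\subset\{sx_1>\rho\}$, and take adjoints in Lemma 4(i) and (ii). Up to errors $O(\rho^{-\delta})$ in $\|\cdot\|_2$,
$$1_QW\approx1_Qg(H_s)(\Pi^s_{\rm in}+\Pi^s_{\rm out}+\Pi^s_0)W\approx1_Qg(H_s)\big((W^s_{\rm in})^*+(W^s_{\rm out})^*+\Pi_0^s\big)W.$$
The last expression equals $1_Q(\delta_{s\sigma}F+S^s+Z^s)$. So for every cell meeting side $s$,
$$\|1_Q(W-\delta_{s\sigma}F-S^s-Z^s)\|_2\le C\big(1+\operatorname{dist}(Q,\{x_1=0\})\big)^{-\delta}. \tag{10}$$

**Proof of (b).** Since $\Pi^s_{\rm in}$ annihilates the ranges of $\Pi^s_{\rm out}$ and $\Pi^s_0$, Lemma 4(iii) bounds $\Pi^s_{\rm in}\eta(\cdot/R)S^s$ and $\Pi^s_{\rm in}\eta(\cdot/R)Z^s$. Together with (10), this gives
$$\int_{\mathcal I'}\|\Pi^s_{\rm in}(v_\lambda)_{\eta,R}\|^2d\lambda\le C\|\eta\|^2_{C^1}R^{-2\delta} \tag{11}$$
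both for $v_\lambda=u_\lambda-U_\lambda^s$ and for $v_\lambda=w^s_\lambda$.

We need one exceptional null set for all $\eta$ and $R$. Fix a compact set $\mathcal K$ in the open half-space, and a cutoff $\eta_0$ in that half-space equal to one on $\mathcal K$. Let $\mathbf e_l$, $l\in\mathbb Z^d$, be the Fourier basis of a cube containing $\operatorname{supp}\eta_0$. Every $\eta$ supported in $\mathcal K$ equals $\sum c_l\eta_0\mathbf e_l$ with $|c_l|\le C\|\eta\|_{C^{d+2}}(1+|l|)^{-d-2}$. By (11),
$$X_n(\lambda)=\sum_l(1+|l|)^{-d-2}\|\Pi^s_{\rm in}(v_\lambda)_{\eta_0\mathbf e_l,2^n}\|$$
has $L^2$ norm $O(2^{-n\delta})$. Hence $X_n=O(2^{-n\delta/2})$ almost everywhere.

For $2^n\le R\le2^{n+1}$, the functions $\eta(2^n\cdot/R)$ are bounded in $C^{d+2}$ and supported in one compact set. Exhausting the half-space by countably many $\mathcal K$ proves (b), and the same statement for $w^s_\lambda$.

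**Proof of (c).** If $I\subset\mathcal N$, take $g$ supported in $\mathcal N$, so that $Z^s=0$. Summing (10) over cells gives
$$\int_{\mathcal I'}\int_{|x|<R}|r_\lambda|^2\,dx\,d\lambda\le CR^{d-2\delta}.$$
Multiply by $R^{\delta-d}$ and sum over dyadic $R$. This gives the almost everywhere bound. $\square$

## 5. Proof of Theorem 3

**Step 1: genericity.** The Lipschitz map $\xi\mapsto(\xi',\mu_m^s(\xi))$ has Jacobian $\pm\partial_1\mu^s_m$. Let $\mathcal B_s$ be the union over $m$ of the images of the points where $\mu^s_m$ is non-regular or $\partial_1\mu^s_m=0$. By the area formula, $\mathcal B_s$ is null.

If $\lambda$ is not generic, then $(k'+n',E_\lambda)\in\mathcal B_s$ for one of countably many pairs $(s,n)$. The map $\lambda\mapsto(k',E_\lambda)$ is a local diffeomorphism on $\mathcal I$. So almost every $\lambda$ is generic.

**Step 2: convergence of mode sums.** Fix a generic $\lambda$. For each $n$, the set of $t$ with $(n,t)\in\mathcal Z_s$ is closed and discrete. We claim that any interval of length $2$ contains at most $N_0$ such $t$, with $N_0$ independent of $n$.

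Locally the Fermi surface is the zero set of the analytic function $D=\det(\mathbf h-E)$. The ring of analytic germs is Noetherian, so locally $\partial_1^ND=\sum_{i<N}b_i\partial_1^iD$ for some $N$ and bounded $b_i$.

Suppose $D$ has $N$ zeros on a segment of length $\ell$ parallel to $e_1$. By Rolle's theorem, $\sup|\partial_1^iD|\le\ell\sup|\partial_1^{i+1}D|$ on that segment for $i<N$. For small $\ell$ this forces $D\equiv0$ on the segment, contradicting discreteness. Compactness of $B$ proves the claim.

Choose a Schwartz function $\zeta\ge0$, positive on $[0,1]$, with $\int\zeta=1$ and $\operatorname{supp}\hat\zeta\subset[-1,1]$. Modes with different $n$ are orthogonal in $L^2(\mathbb T)$. Modes with $|t-t'|>1$ are orthogonal for the weight $\zeta(x_1-b)$. Schur's test gives
$$\sup_b\int_b^{b+1}\Big[\sum M_{n,t}[\phi_{n,t}]\Big]^2dx_1\le CN_0\sum\|\phi_{n,t}\|^2. \tag{12}$$
So mode series with square-summable amplitudes converge in this uniformly local norm.

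**Step 3: energy balance and uniqueness.** For a quasiperiodic solution, the field $\int_{\mathbb T}\mathbf j(u^\theta)\,d\theta$ depends only on $x_1$ and is divergence-free. Its first component is therefore a constant $\Phi$.

Average this constant over $R<sx_1<2R$. Split (2) into a finite sum, which includes $U^s_\lambda$, and a rest. The rest solves the periodic equation for $sx_1>L$. By (12) and Caccioppoli's inequality, the upper limits of the mean squares of the rest and of its gradient are arbitrarily small when the finite sum is large.

In the finite sum, cross terms vanish either by integration in $\theta_{-s}$ or by averaging $e^{i(t-t')x_1}$. Hence
$$s\Phi=-\delta_{s\sigma}|\partial_1\mu_m^\sigma(k)|+\sum_{n,t}V^s_{n,t}\|\phi^s_{n,t}\|^2.$$
Adding the identities for $s=\pm$ gives (3).

For the difference of two solutions the incident term is absent. Since every $V^s_{n,t}$ in the sum is positive, all amplitudes of the difference vanish.

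**Step 4: a quasiperiodic solution.** Apply Section 4 to each $a^\theta$, with $I\subset\mathcal N$. The constants are uniform in $\theta$, because the crystals are only translated and the layer enters only through $a_*$, $a^*$ and $L$. The resolvents depend measurably on $\theta$, and so do the wave operators and the kernels.

A translation by $y$ with $y_1=0$ carries $H^\theta$ to $H^{\theta+y}$ and preserves $\chi_s$. Thus
$$u_\lambda^\theta(x+y)=e^{ik\cdot y}u_\lambda^{\theta+y}(x)$$
almost everywhere, and likewise for $w^s_\lambda$. So $e^{-ik\cdot x}u_\lambda^{z-x}(x)$ is independent of $x'$. This shows that $u_\lambda$, and in the same way $w_\lambda^s$, is a quasiperiodic field.

Integrate (10), (11) and the bound in Theorem 2(a) over $\theta$. Fix one $\eta\neq0$ on each side and put $\zeta_R=R^{-1}\zeta(\cdot/R)$. By Fatou's lemma and dyadic summation, almost every $\lambda$ satisfies the stated bound on $r$, and $w=w_\lambda^s$ satisfies
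$$\int\frac{[w]^2}{1+x_1^2}<\infty,\qquad\liminf_{R\to\infty}\int\zeta_R[w]^2<\infty,\qquad\lim_{p\to\infty}\int_{\mathbb T}\|\Pi^{s,\theta}_{\rm in}w^\theta_{\eta,2^p}\|^2d\theta=0. \tag{13}$$

**Step 5: $w$ is a mode series.** Write the lift of $w$ as
$$G=\sum_{n\in\Lambda^*_{-s}}e^{in\cdot z_{-s}}G_n(x_1,z_s).$$
The periodic equation does not involve $z_{-s}$, so each term solves it separately.

By (13) and Caccioppoli's inequality, $G_n$ and $(e_1\partial_{x_1}+\nabla_{z_s})G_n$ are tempered $L^2(Y_s)$-valued functions. Hence $G_n$ is a tempered $H^1(Y_s)$-valued distribution in $x_1$. Its Fourier transform satisfies
$$(H_s(k+n+te_1)-E)\,\hat G_n(t)=0.$$
By genericity, the inverse of this operator is analytic in real $t$, except for simple poles at the points of $\mathcal Z_s$. Therefore $\hat G_n=2\pi\sum_t\phi_{n,t}\delta_t$, with $\phi_{n,t}$ in the corresponding eigenspace.

Let $w'$ be any finite partial sum of the modes $M_{n,t}[\phi_{n,t}]$. Since $\hat\zeta$ has compact support, for all large $R$ we have
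$$0\le\int\zeta_R[w-w']^2=\int\zeta_R[w]^2-\sum\nolimits'\|\phi_{n,t}\|^2,$$
where $\sum'$ runs over the modes in $w'$. By (13), the amplitudes are square-summable. By (12) the series converges, and comparing Fourier transforms shows that its sum is $w$.

**Step 6: only outgoing modes occur.** Consider one mode $M$ with quasimomentum $\xi$, and suppose first that $\hat\eta\in C_c^\infty$. For large $R$, the Floquet transform of $M^\theta_{\eta,R}$ at $\xi+\kappa$ is a unimodular constant times
$$R^{d/2}\hat\eta(R\kappa)\,\phi(\cdot+\theta_s).$$
The eigenprojection is continuous at $\xi$, and the velocity is nonzero there. So, up to $o(1)$ uniformly in $\theta$, the projection $\Pi^{s,\theta}_{\rm in}$ fixes $M^\theta_{\eta,R}$ if $V^s_{n,t}<0$ and annihilates it otherwise. By density in the Schwartz space, the same holds for our fixed $\eta$.

Orthogonality in the mean for finite sums, and (12) for the tails, now show that the last limit in (13) equals
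$$\|\eta\|_{L^2}^2\sum_{V^s_{n,t}<0}\|\phi_{n,t}\|^2.$$
So all incoming amplitudes vanish, and (2) holds. $\square$

## 6. Proof of Theorem 4

We use the notation of [LS] and a cutoff $\eta=\eta(x_1)$. The coefficients $\alpha^\pm_\lambda$ of $v^\pm_{R,\eta}$ then vanish unless $j_2\in\mathbb Z/K$. We need two facts:
$$\sum_\lambda|\alpha^\pm_\lambda|^2(\mu^\pm_\lambda-\omega^2)^2\le C/R,\qquad B_R^+(v^+_{R,\eta})-B_R^-(v^-_{R,\eta})\to0. \tag{14}$$
The first is [LS, Lemma 3.4] applied to $v^\pm_R$. The second is the flux identity proved at the beginning of the proof of [LS, Proposition 4.3]. Neither uses their frequency assumption.

Choose $N$ so that all bands with $m>N$ lie above $\omega^2+1$. Only finitely many lines $j_2=\text{const}$ occur. On each, Rellich's theorem [Ka, II §6, VII §§3–4] provides locally analytic eigenvalue branches $E_i(t)$ with analytic orthonormal eigenfunctions $\phi_i(t)$.

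Differentiating the eigenvalue equation shows that the flux form has diagonal entries $E_i'$ in this basis. Its off-diagonal entries have modulus $|E_i-E_l||\langle\phi_i',\phi_l\rangle|$. By compactness and our choice of bases, this has two consequences for $m,m'\le N$:

- The flux pairing of distinct basis functions at the same $j$ is $O(|\mu_m-\mu_{m'}|)$.
- The Poynting numbers in an eigenspace are, up to a fixed positive factor, the slopes of the branches through it.

Fix $\tau>0$. By (14), the part of $v^\pm_{R,\eta}$ with $|\mu_\lambda-\omega^2|>\tau$ tends to zero in the mean $H^1$ norm. In the remaining part, different $j$ are orthogonal for the flux, and the off-diagonal terms contribute $O(\tau)$. Since $\tau$ is arbitrary,
$$B^\pm_R(v^\pm_{R,\eta})=\sum_{m\le N}\sum_j|\alpha^\pm_{(j,m)}|^2P^\pm_{(j,m)}+o(1).$$
The outgoing conditions make the terms with $\pm P^\pm_\lambda<0$ negligible. So (14) gives
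$$\sum_{m\le N}\sum_j|\alpha^\pm_{(j,m)}|^2\,|P^\pm_{(j,m)}|\to0.$$

Let $j^0\in\operatorname{supp}\nu^\pm_{l,\infty}$. Then $j^0_2\in\mathbb Z/K$, and $\mu^\pm_l(j^0)=\omega^2$ by (14). If all branches through $(j^0,\omega^2)$ had nonzero slope, then $|P^\pm_{(j,l)}|$ would be bounded below near $j^0$ on its line. The measure would then vanish near $j^0$, a contradiction. So some branch has slope zero, which is the assertion. $\square$
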